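\documentclass[11pt,DIV=15]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\DeclareMathOperator{\soe}{soe}
\newcommand{\bs}{\boldsymbol}
\newcommand{\HomInd}{\textup{\textsc{HomInd}}}
\newcommand{\CMSO}{\mathsf{CMSO}_2}
\renewcommand{\phi}{\varphi}

\title{A Short Proof of the Algorithmic Meta Theorem for
Homomorphism Indistinguishability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graphs $G$ and $H$ are called \emph{homomorphism indistinguishable} over a
class $\mathcal F$ if each member of $\mathcal F$ has as many homomorphisms to
$G$ as to $H$. Seppelt (2024) proved that this relation can be tested in
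randomised polynomial time whenever $\mathcal F$ is recognisable and has bounded
treewidth.

We give a short proof from first principles. The algorithm keeps a list of
vectors and repeatedly appends products of two random subsums of that list,
computing modulo a single random integer. Neither the algorithm nor its analysis
uses Gaussian elimination, prime numbers, results on weighted automata or
identity testing, or a bound on the depth or order of a distinguishing graph.
\end{abstract}

\section{Introduction}

By a theorem of Lov\'asz from 1967~\cite{Lov}, a graph $G$ is determined up to
isomorphism by the numbers $\hom(F,G)$ of homomorphisms from all graphs $F$.
Restricting $F$ to a class $\mathcal F$ gives a relaxation of isomorphism. We
write $G\equiv_{\mathcal F}H$, and call $G$ and $H$ \emph{homomorphism
indistinguishable} over $\mathcal F$, if $\hom(F,G)=\hom(F,H)$ for every
$F\in\mathcal F$. Planar graphs yield quantum isomorphism~\cite{MR}, and graphs
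of bounded treewidth yield Weisfeiler--Leman equivalence~\cite{Dvo,DGR}. Each
fixed class $\mathcal F$ comes with a decision problem.

\begin{center}
\fbox{\begin{minipage}{.92\linewidth}
$\HomInd(\mathcal F)$\\
\textsc{Input:} Two graphs $G$, $H$.\\
\textsc{Question:} Does $G\equiv_{\mathcal F}H$ hold?
\end{minipage}}
\end{center}

Our purpose is to give a simpler proof of the main theorem of~\cite{Sep}.

\begin{theorem}[Seppelt]\label{thm:main}
For every $k\ge1$ and every $k$-recognisable class $\mathcal F$ of graphs of
treewidth at most $k-1$, the problem $\HomInd(\mathcal F)$ belongs to
\textup{coRP}.
\end{theorem}

That is, some polynomial-time algorithm always accepts when
$G\equiv_{\mathcal F}H$, and otherwise rejects with probability greater than
$1/2$. Recognisability is recalled in Definition~\ref{def:recog}. It holds for
all classes definable in counting monadic second-order logic
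$\CMSO$~\cite{Cou}.

We know of two earlier proofs. Both turn the problem into the question whether a
linear form vanishes on a space $S$ generated by homomorphism tensors.
Seppelt~\cite{Sep} first bounds the order of a smallest distinguishing graph,
using tree decompositions of bounded degree and a filtration of $S$ by depth. In
a second step he computes bases over $\mathbb F_p$ by Gaussian elimination. The
prime $p$ is chosen with the help of an explicit Prime Number Theorem and a
primality test. \v{C}ern\'y and Seppelt~\cite{CS} streamline this by reducing
the problem to equivalence of multiplicity tree automata, for which
Seidl~\cite{Sei} gave the first randomised polynomial-time test. They then apply
the reduction of Maru\v{s}i\'c and Worrell~\cite{MW} to polynomial identity
testing. That reduction combines Seidl's bound on the height of a counterexample
with product automata and a circuit for a sum of squares.

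We keep the translation into linear algebra, in an economical form
(Section~\ref{sec:prelim}), and replace the rest by two observations.
\begin{enumerate}
\item If a list of vectors contains the generators of $S$ but does not yet span
$S$, then multiplying two random subsums of the list enlarges its span with
probability at least $1/4$. So a short spanning list can be built without ever
testing linear independence (Lemma~\ref{lem:span}).
\item This process only adds and multiplies, so it can be run modulo any
integer. One partial fraction identity shows that most moduli in a suitable
interval work (Lemma~\ref{lem:modulus}).
\end{enumerate}
The resulting proof of Theorem~\ref{thm:main} invokes no external result. On
graphs with at most $n$ vertices, the algorithm performs $O(n^{3k})$ ring
operations modulo an integer of $O(n^k)$ bits. Together with Courcelle's
theorem, the same argument gives the uniform version from~\cite{Sep}.

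\begin{theorem}[Seppelt]\label{thm:fpt}
Given graphs $G$ and $H$ with at most $n$ vertices, a $\CMSO$-sentence $\phi$,
and $k\ge1$, homomorphism indistinguishability over the models of $\phi$ of
treewidth at most $k-1$ can be tested, with the same one-sided error, in time
$f(|\phi|+k)\,n^{O(k)}$ for a computable function $f$.
\end{theorem}

The ingredients have precedents. Random subsums are the additive form of the
random subproducts with which Babai, Cooperman, Finkelstein, Luks, and
Seress~\cite{BCFLS} compute normal closures in groups. Anokhin~\cite{Ano} uses
them to find additive generators of finite black-box algebras. The
inclusion--exclusion step in Lemma~\ref{lem:span} is the one in Rajagopalan and
Schulman's associativity test~\cite{RS}. For weighted word automata, Kiefer et
al.~\cite{KMOWW} span the analogue of $S$ by random vectors, using a length
bound and the Schwartz--Zippel lemma. Testing a huge integer for zero with a
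random modulus is a classical device~\cite{Sch,IM}. The identity behind
Lemma~\ref{lem:modulus} was used by Nair~\cite{Nai} to estimate least common
multiples. What we add is the combination of these ideas into a direct proof of
Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and graph classes are closed under isomorphism.
Fix $k\ge1$ and let $[k]\coloneqq\{1,\dots,k\}$. For a tuple $\bs x$, let
$\bs x[i/z]$ be the result of replacing its $i$-th entry by $z$.

\subsection{Labelled Graphs of Bounded Treewidth}

A \emph{labelled graph} $\bs F=(F,\bs u)$ consists of a graph $F$ and a tuple
$\bs u$ of $k$ distinct vertices, where $u_j$ has label $j$. We consider
labelled graphs up to label-preserving isomorphism and, following~\cite{Sep},
write $\soe\bs F\coloneqq F$ for the underlying graph. Let $\mathcal A$ be the
set of the $2^{\binom k2}$ labelled graphs with exactly $k$ vertices, and let
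$\bs 1\in\mathcal A$ be the edgeless one.

The \emph{gluing} $\bs F_1\odot\bs F_2$ arises from the disjoint union of
$\bs F_1$ and $\bs F_2$ by identifying the two vertices labelled $j$, for every
$j\in[k]$. For $i\in[k]$, the product $\bs F_1*_i\bs F_2$ arises by making these
identifications only for $j\ne i$ and keeping the labels of $\bs F_1$. In both
cases parallel edges are merged. Let $\mathcal T$ be the closure of $\mathcal A$
under $*_1,\dots,*_k$.

A \emph{tree decomposition} of $F$ is a tree whose nodes $r$ carry \emph{bags}
$\beta(r)\subseteq V(F)$ such that every edge of $F$ lies within a bag and, for
every vertex of $F$, the nodes whose bags contain it form a non-empty subtree.
The graph $F$ has \emph{treewidth} at most $k-1$ if it has a tree decomposition
with bags of size at most $k$.

\begin{lemma}\label{lem:gen}
Every graph $F$ of treewidth at most $k-1$ with at least $k$ vertices underlies
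a member of $\mathcal T$.
\end{lemma}
\begin{proof}
We first make the usual normalisation, cf.~\cite[Lemma~8]{Bod}. Among the
decompositions of $F$ with bags of size at most $k$, take one with the fewest
nodes and, subject to this, the largest sum of bag sizes. No bag contains an
adjacent one, as their edge could be contracted. Hence all bags have size $k$: a
sole bag equals $V(F)$, and otherwise a smaller bag could take in a vertex from
an adjacent one. Now subdivide the edges of the tree, exchanging one vertex at a
time, so that adjacent bags share exactly $k-1$ vertices.

By induction on the number of nodes of such a decomposition, we show that
$(F,\bs u)\in\mathcal T$ whenever $\bs u$ enumerates a bag $\beta(r)$. If $r$ is
the only node, then $(F,\bs u)\in\mathcal A$. Otherwise $r$ has a neighbour $s$,
whose bag is enumerated by some $\bs u[i/v]$. Deleting the edge $rs$ splits the
decomposition into decompositions of two induced subgraphs $F_r$ and $F_s$.
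Their union is $F$, and their common vertices are the $u_j$ with $j\ne i$. Thus
$(F,\bs u)=(F_r,\bs u)*_i(F_s,\bs u[i/v])\in\mathcal T$.
\end{proof}

\subsection{Recognisability}

\begin{definition}[cf.~\cite{Cou,Sep}]\label{def:recog}
For a graph class $\mathcal F$, put $\bs F\sim\bs F'$ if
\[
\soe(\bs K\odot\bs F)\in\mathcal F\iff\soe(\bs K\odot\bs F')\in\mathcal F
\]
for all labelled graphs $\bs K$. Call $\mathcal F$ \emph{$k$-recognisable} if
the set $Q$ of $\sim$-classes is finite.
\end{definition}

From now on let $\mathcal F$ be as in Theorem~\ref{thm:main}. The elements of
$Q$ are called \emph{states}. Taking $\bs K=\bs 1$ shows that the state of
$\bs F$ determines whether $\soe\bs F\in\mathcal F$. Let $Q^+$ be the set of
states for which this membership holds.

\begin{lemma}\label{lem:cong}
The state of $\bs F_1*_i\bs F_2$ depends only on $i$ and the states $q_1$, $q_2$
of $\bs F_1$, $\bs F_2$. We denote it by $q_1*_iq_2$.
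\end{lemma}
\begin{proof}
For every $\bs K$,
\[
\soe\bigl(\bs K\odot(\bs F_1*_i\bs F_2)\bigr)
\cong\soe\bigl((\bs K*_i\bs F_2)\odot\bs F_1\bigr)
\cong\soe\bigl((\bs 1*_i(\bs K\odot\bs F_1))\odot\bs F_2\bigr),
\]
since each expression glues $\bs K$ to $\bs F_1$ at all labels and attaches
$\bs F_2$ at all labels but $i$. By the second expression, membership in
$\mathcal F$ is unaffected when $\bs F_1$ is replaced by an equivalent labelled
graph. By the third, the same is true of $\bs F_2$.
\end{proof}

\subsection{Homomorphism Tensors}

Let $G$ and $H$ be the input graphs. We may assume that they are disjoint and
not both empty. We work in the real vector space with coordinates indexed by
$Q\times(V(G)^k\cup V(H)^k)$, and write $N$ for its dimension. Below, $X$ stands
for either of $G$ and $H$, and $\bs x\in V(X)^k$.

We record the state and the homomorphism tensors~\cite{MR,GRS} of
$\bs F=(F,\bs u)$ in one vector $\tau(\bs F)$. If $q$ is the state of $\bs F$,
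then its $(q,\bs x)$-entry is the number of homomorphisms $F\to X$ sending
$\bs u$ to $\bs x$. The entries at all other states are zero. Define bilinear
products $*_i$ and a linear form $\delta$ by
\begin{align*}
(a*_ib)(q,\bs x)&\coloneqq\sum_{q_1*_iq_2=q}\ \sum_{z\in V(X)}
  a(q_1,\bs x)\,b(q_2,\bs x[i/z]),\\
\delta(a)&\coloneqq\sum_{q\in Q^+}\Bigl(\sum_{\bs x\in V(G)^k}a(q,\bs x)
  -\sum_{\bs x\in V(H)^k}a(q,\bs x)\Bigr).
\end{align*}
A homomorphism from $\bs F_1*_i\bs F_2$ is a pair of homomorphisms from
$\bs F_1$ and $\bs F_2$ that agree at all labels other than $i$. With
Lemma~\ref{lem:cong}, this gives
\begin{equation}\label{eq:product}
\tau(\bs F_1*_i\bs F_2)=\tau(\bs F_1)*_i\tau(\bs F_2).
\end{equation}
Summing over the images of the labelled vertices gives
\begin{equation}\label{eq:readout}
\delta(\tau(\bs F))=
\begin{cases}
\hom(F,G)-\hom(F,H)&\text{if }F\in\mathcal F,\\
0&\text{otherwise.}
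\end{cases}
\end{equation}
Let $S$ be the smallest subspace that contains $\tau(\mathcal A)$ and is closed
under $*_1,\dots,*_k$.

\begin{lemma}\label{lem:readout}
The form $\delta$ vanishes on $S$ if and only if $\hom(F,G)=\hom(F,H)$ for all
$F\in\mathcal F$ with at least $k$ vertices.
\end{lemma}
\begin{proof}
By \eqref{eq:product} and bilinearity, $S$ is the span of $\tau(\mathcal T)$.
Now apply \eqref{eq:readout} and Lemma~\ref{lem:gen}, noting that labelled
graphs have at least $k$ vertices.
\end{proof}

\section{Spanning by Random Subsums}\label{sec:span}

A \emph{random subsum} of a list of vectors is a sum in which each member of the
list is included or omitted according to its own fair coin. Let $L_0$ list the
vectors $\tau(\bs A)$ for $\bs A\in\mathcal A$. To obtain $L_{t+1}$, draw two
independent random subsums $a$ and $b$ of $L_t$, and append
$a*_1b,\dots,a*_kb$ to $L_t$. All these vectors lie in $S$ and have non-negative
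integer entries. We stop after $R\coloneqq16N$ rounds.

\begin{lemma}\label{lem:span}
With probability at least $3/4$, the list $L_R$ spans $S$.
\end{lemma}
\begin{proof}
Let $W_t$ be the span of $L_t$, and condition on a list $L_t$ with $W_t\ne S$.
By minimality of $S$, the space $W_t$ is not closed under some $*_i$. By
bilinearity, there are $v,w$ in $L_t$ with $v*_iw\notin W_t$. Fix all coins of
the next round except the one that decides whether $v$ enters $a$ and the one
that decides whether $w$ enters $b$. These are different coins even if $v=w$.
Let $a'$ and $b'$ be the parts of $a$ and $b$ already determined. Then
\[
v*_iw=(a'+v)*_i(b'+w)\;-\;(a'+v)*_ib'\;-\;a'*_i(b'+w)\;+\;a'*_ib'.
\]
The four products on the right are the four equally likely outcomes for
$a*_ib$, and they cannot all lie in $W_t$. Hence, for every $t<R$,
\[
\Pr[\dim W_{t+1}>\dim W_t]\ge\tfrac14\Pr[W_t\ne S]\ge\tfrac14\Pr[W_R\ne S].
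\]
Summing over $t$ yields $N\ge\mathbb E[\dim W_R]\ge4N\Pr[W_R\ne S]$.
\end{proof}

Let $s_t$ be the sum of all entries of all vectors in $L_t$, and put
$y\coloneqq2^{R+ks_0}$.

\begin{lemma}\label{lem:size}
Every $v$ in $L_R$ satisfies $|\delta(v)|\le2^y$.
\end{lemma}
\begin{proof}
Each product of an entry of $a$ with an entry of $b$ occurs at most once in the
whole of $a*_ib$. Thus $s_{t+1}\le s_t+ks_t^2$, and so
$ks_{t+1}+1\le(ks_t+1)^2$. It follows that
$|\delta(v)|\le s_R\le(ks_0+1)^{2^R}\le2^{ks_02^R}\le2^y$.
\end{proof}

\section{Randomised Polynomial Time}\label{sec:rp}

The entries of $L_R$ may have exponentially many bits, so we compute them modulo
a random integer.

\begin{lemma}\label{lem:modulus}
Let $y\ge2$ and $D$ be integers with $0<|D|\le2^y$. Then fewer than $y/4$ of the
$y$ integers $y^8,\,y^8+1,\,\dots,\,y^8+y-1$ divide $D$.
\end{lemma}
\begin{proof}
Suppose that $r$ of them divide $D$, and let $P$ be the product of these $r$
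integers. Put $x\coloneqq y^8$ in the partial fraction expansion
\[
\frac{(y-1)!}{x(x+1)\cdots(x+y-1)}
=\sum_{j=0}^{y-1}\binom{y-1}{j}\frac{(-1)^j}{x+j}.
\]
Multiply both sides by $|D|$ and by every $x+j$ that does not divide $D$. Each
summand on the right becomes an integer, while the left becomes the positive
number $(y-1)!\,|D|/P$. Hence $y^{8r}\le P\le(y-1)!\,|D|<y^{2y}$.
\end{proof}

\begin{algorithm}[ht]
\KwIn{graphs $G$ and $H$.}
\KwData{$Q$, $Q^+$, the operations $*_i$ on $Q$, the states of the members of
$\mathcal A$, and the members of $\mathcal F$ with fewer than $k$ vertices.}
reject if $\hom(F,G)\ne\hom(F,H)$ for some $F\in\mathcal F$ with fewer than $k$
vertices\;
compute $L\leftarrow L_0$ and the numbers $R$ and $y$\;
draw $m$ uniformly from $\{y^8,\dots,y^8+y-1\}$, and from now on compute
modulo $m$\;
\For{$R$ rounds}{
  draw independent random subsums $a$ and $b$ of $L$\;
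  append $a*_1b,\dots,a*_kb$ to $L$\;
}
accept if $\delta(v)\equiv0\pmod m$ for all $v$ in $L$, and reject otherwise\;
\caption{A test for $G\equiv_{\mathcal F}H$.}\label{alg}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use Algorithm~\ref{alg}. Its data are finite and depend only on $\mathcal F$
and $k$.

Let $G$ and $H$ have at most $n$ vertices. The first line takes polynomial time
by brute force. We have $N\le2|Q|n^k$ and $s_0\le2^{\binom k2}\cdot2n^k$.
Therefore the number of rounds, the length of $L$, the length of each vector,
and the bit length of $m$ are all $O(n^k)$. A round costs $O(n^{2k})$ ring
operations, for a total of $O(n^{3k})$. As $y$ is a power of two, drawing $m$
takes exactly $\log_2y$ coins. So the algorithm always runs in polynomial time.

Reduction modulo $m$ commutes with sums and products. Hence the final list $L$
is the reduction of the integer list $L_R$ of Section~\ref{sec:span}, and $L_R$
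is independent of $m$. If $G\equiv_{\mathcal F}H$, then the first line does not
reject and $\delta$ vanishes on $L_R$ by Lemma~\ref{lem:readout}. The algorithm
accepts.

Suppose that $G\not\equiv_{\mathcal F}H$ and the first line does not reject. By
Lemma~\ref{lem:readout}, $\delta$ does not vanish on $S$. By
Lemma~\ref{lem:span}, with probability at least $3/4$ some $v$ in $L_R$ has
$\delta(v)\ne0$. Given such a list and such a $v$, Lemmas~\ref{lem:size}
and~\ref{lem:modulus} show that $m\nmid\delta(v)$ with probability at least
$3/4$. The algorithm thus rejects with probability at least $9/16>1/2$.
\end{proof}

\section{Fixed-Parameter Tractability}

For Theorem~\ref{thm:fpt}, the data of Algorithm~\ref{alg} must be computed from
$\phi$ and $k$. As in~\cite{Sep}, Courcelle's theorem does this. An
\emph{HR-term over $[k]$} builds a multigraph, partially labelled from $[k]$,
out of single vertices and edges. Its operations are renaming labels, forgetting
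a label, and gluing along common labels.

\begin{theorem}[{Courcelle, see \cite[Theorem~6.3]{CE} and its proof}]
\label{thm:courcelle}
From a $\CMSO$-sentence $\psi$ and $k$, one can compute a finite deterministic
bottom-up tree automaton that accepts exactly those HR-terms over $[k]$ whose
value satisfies $\psi$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
Apply Theorem~\ref{thm:courcelle} to the sentence $\psi$ which says that $\phi$
holds after restricting to some set of edges containing exactly one edge from
each parallel class. The members of $\mathcal A$ are values of HR-terms, and
$*_i$ amounts to forgetting label $i$ in the second operand and then gluing. So
the automaton supplies a set $Q$ with operations $*_i$, an accepting subset
$Q^+$, and a state for every term built from $\mathcal A$ and $*_1,\dots,*_k$.

Define $\tau$ on these terms, using the state of the term and the homomorphism
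counts of its value. Each value has a tree decomposition with bags of size $k$,
one of which is the set of labelled vertices. Indeed, for a product, join these
bags of the two factors by an edge. Hence \eqref{eq:product} and
\eqref{eq:readout} hold for terms, with $\mathcal F$ the class of models of
$\phi$ of treewidth at most $k-1$. Lemma~\ref{lem:readout} and
Sections~\ref{sec:span} and~\ref{sec:rp} now apply unchanged. The models of
$\phi$ with fewer than $k$ vertices are found by enumeration. After this
preprocessing, which depends only on $\phi$ and $k$, Algorithm~\ref{alg} takes
time polynomial in $|Q|$, $2^{k^2}$, and $n^k$.
\end{proof}

\section{Conclusion}

Algorithm~\ref{alg} never mixes coordinates belonging to $G$ with coordinates
belonging to $H$ before its last line. If $N$ and $s_0$ are replaced by their
upper bounds in terms of $n$, then its random choices do not depend on the
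graphs either. With shared coins, it therefore assigns to each graph on at most
$n$ vertices a fingerprint of $O(n^{2k})$ bits, computed from that graph alone.
Indistinguishable graphs receive the same fingerprint, and any other two receive
different ones with probability greater than $1/2$.

Removing the randomness in general would put polynomial identity testing in
deterministic polynomial time, by \cite[Theorem~1.1]{CS}. It would be
interesting to know for which classes $\mathcal F$ the subsums and the modulus
can be chosen explicitly.

\end{document}
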